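\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A zero--infinity law for the cycles of the interchange process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the interchange process (random stirring) on any infinite transitive graph has, at every time, either no infinite cycle or infinitely many. More generally, on any graph of bounded degree, the probability that two vertices lie on the same cycle tends to zero as one of them goes to infinity.

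The main tool is a covariance inequality for products of independent random transpositions. It yields a gluing inequality in the spirit of Harris, even though connection events in this model are not monotone.
\end{abstract}

\tableofcontents

\section{Introduction and results}

Consider a countable simple graph $G=(V,E)$ with edge rates $r_e>0$ such that $\sup_x\sum_{e\ni x}r_e<\infty$. The main example is a Cayley graph with unit rates. Fix $\beta>0$ and put one particle on each vertex. Each edge $e$ rings at the points of an independent Poisson process of rate $r_e$ on $[0,\beta]$, and a ring exchanges the particles at its two endpoints. Let $\pi(x)$ be the final position of the particle that starts at $x$. The random permutation $\pi$ is the \textbf{interchange process} at time $\beta$. We write $C(x)$ for the cycle of $x$ and $N$ for the number of infinite cycles.

The model goes back to Harris \cite{Har72}. T\'oth \cite{Tot93} related it to the quantum Heisenberg ferromagnet and conjectured that \textbf{infinite cycles} appear at large times on transient lattices. Their existence was proved on regular trees by Angel and Hammond \cite{Ang03,Ham13}, and on $\Z^d$ for $d\ge5$ and large $\beta$ by Elboim and Sly \cite{ES22}; see also the recent preprint \cite{IC26}. On large finite graphs the long cycles are expected to have Poisson--Dirichlet statistics \cite{GUW11}, as Schramm \cite{Sch05} proved for the complete graph.

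Once infinite clusters exist, one asks how many there are and whether they look alike. For Bernoulli percolation on a Cayley graph, their number is $0$, $1$ or $\infty$ \cite{NS81}, it is at most $1$ in the amenable case \cite{AKN87,BK89}, and they are \textbf{indistinguishable} \cite{LS99}. El Alami, Pete and Tim\'ar \cite{EPT25} recently proved indistinguishability for the infinite cycles of the interchange process on every Cayley graph. They mention the expectation that there are typically infinitely many such cycles, and suggest that surgery might help to count infinite clusters.

The classical counting arguments do not apply, because changing finitely many rings never changes $N$. On a nonamenable Cayley graph, $1\le N<\infty$ can be excluded by hyperfiniteness, in the manner of \cite{BLPS99}. On $\Z^d$, one has to rule out a single cycle that winds through a positive fraction of space. A unique infinite path is a delicate case in other models too. It is the case left open for the ``infinite noodle'' in \cite{CKST19}, and the examples of \cite{HM09} show that finite energy alone does not exclude it for planar interfaces. In regimes where the cycles can be described in detail, such as that of \cite{ES22}, their number can be studied through that description. We know of no earlier result on amenable graphs that covers all times. Our main theorem covers all times and all transitive graphs.

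\begin{theorem}\label{t.number}
Let $G$ be infinite and transitive under automorphisms that preserve the rates. For every $\beta>0$, either $N=0$ almost surely or $N=\infty$ almost surely.
\end{theorem}

Thus the indistinguishability theorem of \cite{EPT25} always concerns infinitely many cycles as soon as there is one. Theorem~\ref{t.number} follows from a stronger result that needs no symmetry. Here $y\to\infty$ means that $y$ leaves every finite set.

\begin{theorem}\label{t.decay}
For every infinite $G$, every $\beta>0$ and every $x\in V$,
\[
\lim_{y\to\infty}\P\big(y\in C(x)\big)=0 .
\]
\end{theorem}

In particular, every cycle has \textbf{density zero}: $\E|C(x)\cap\Lambda_n|/|\Lambda_n|\to0$ for any finite sets $\Lambda_n$ with $|\Lambda_n|\to\infty$. This is the opposite of supercritical Bernoulli percolation on $\Z^d$, where connection probabilities are bounded away from zero.

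Write $x\to y$ if $y=\pi^j(x)$ for some $j\ge1$. In percolation, Harris' inequality \cite{Har60} lets one concatenate connections. Here a new ring can destroy a connection as well as create one, so that inequality is not available. We prove the following \textbf{gluing inequality} in its place.

\begin{theorem}\label{t.glue}
For every $G$, every $\beta>0$ and any distinct vertices $u,b,v$,
\[
\P(u\to v)\ \ge\ \tfrac1{16}\,\P(u\to b)^2\,\P(b\to v)^2 .
\]
\end{theorem}

On a finite graph $x\to y$ is a symmetric relation, while on an infinite cycle it is an order. The inequality remains true when the rings on finitely many edges are prescribed, and this is how we use it. Roughly, suppose that a distant vertex has a good chance of lying in the future of a long arc, and also a good chance of lying in its past. Then the arc has a good chance of closing up into a finite cycle.

The same tool gives a universal bound on finite graphs.

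\begin{theorem}\label{t.finite}
On every finite graph, for all rates and all $\beta>0$, any three distinct vertices lie on a common cycle with probability at most $19/20$.
\end{theorem}

Averaging over triples shows that there is no sequence of graphs with $n\to\infty$ vertices, rates and times along which a cycle of length $n-o(n)$ appears with high probability.

All four theorems rest on a \textbf{covariance inequality}, Lemma~\ref{l.cov}. The obvious way to join two paths that touch is to exchange their continuations at a contact, as in the Lindstr\"om--Gessel--Viennot involution or the grafting of \cite{EPT25}. This does not give a useful bound, since the resulting configuration may arise from an unbounded number of contacts. We instead use all the contacts, weighting each by the corresponding increment of an exploration martingale. These signed weights add up, on average, to a covariance. After the exchange, their sum is bounded in $L^2$, however many contacts there are.

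Exploration martingales have been used in percolation since \cite{AKN87}. The closest analogue of Theorem~\ref{t.finite} that we know is the theorem of Gladkov and Zimin \cite{GZ24} that bond percolation cannot simulate site percolation. We were also guided by the recent inequalities of Feng \cite{Fen26} and of Wu and Yang \cite{WY26}, which overcome a similar difficulty for Bernoulli percolation. Those arguments use the monotonicity of connections, and we do not use their results.

Several problems remain open. Our proof uses both the independence of the rings and the orientation of the trajectories. It therefore does not cover \textbf{loop-weighted models}, such as the loop $O(n)$ model, or unoriented ones, such as the \textbf{Lorentz mirror model}. We obtain no rate in Theorem~\ref{t.decay}. We also do not know whether $N\in\{0,\infty\}$ on every graph of bounded degree.

\medskip
Section~\ref{s.tools} states and proves the covariance inequality, and Section~\ref{s.appl} deduces the theorems from it.

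\section{Definitions and general lemmas}\label{s.tools}

\subsection{Definitions}

In this section $V$ is a finite set. Fix transpositions $\tau_i=(x_i\ y_i)$ of $V$ for $1\le i\le m$, and let $\omega_1,\dots,\omega_m$ be independent with $\omega_i\sim\mathrm{Bernoulli}(p_i)$, where $p_i\in[0,1]$. We call the index $i$ a \textbf{switch} and set
\[
\pi=\tau_m^{\omega_m}\circ\dots\circ\tau_1^{\omega_1}.
\]
Fix a nonempty set $Z\subseteq V$. The \textbf{first return map} $\sigma$ is the permutation of $Z$ given by $\sigma(z)=\pi^j(z)$, where $j\ge1$ is least with $\pi^j(z)\in Z$.

We draw $\sigma$ as a family of paths in $V\times\{0,\dots,m\}$. For $1\le i\le m$, the successor of $(x,i-1)$ is $(\tau_i^{\omega_i}(x),i)$. The successor of $(x,m)$ is $(x,0)$ if $x\notin Z$, and $(x,m)$ has no successor if $x\in Z$. No point has two predecessors, and $(z,0)$ has none when $z\in Z$. Following successors from $(z,0)$ therefore gives a self-avoiding path $P_z$ that ends at $(\sigma(z),m)$, and these paths are pairwise disjoint. For $v\in Z$, let $P^v=P_{\sigma^{-1}(v)}$. This path can be traced backwards from $(v,m)$.

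A path $P$ \textbf{meets} the switch $i$, written $i\in P$, if it contains $(x_i,i-1)$ or $(y_i,i-1)$. Equivalently, it contains $(x_i,i)$ or $(y_i,i)$. These are the only places where $\omega_i$ affects a step. Let $\omega^{(i)}$ be $\omega$ with its $i$th coordinate flipped. We will use two elementary facts.

\begin{enumerate}
\item[(A)] The part of $P_z$ up to its first meeting with $i$ does not depend on $\omega_i$. Hence the event $\{i\in P_z\}$ does not depend on $\omega_i$, and off this event neither does $P_z$. By tracing backwards, the last sentence also holds for $P^v$.

\item[(B)] Suppose that $u\ne w$ and that both $P_u$ and $P_w$ meet $i$. The paths are disjoint and the switch has only two entrances, so each path meets it exactly once. Flipping $\omega_i$ therefore exchanges their continuations. Both paths still meet $i$, and the values $\sigma(u)$ and $\sigma(w)$ are exchanged.
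\end{enumerate}

Our main tool says that the path from $u$ is almost uncorrelated with a connection from $w$ to $v$, unless $u$ itself has a fair chance of being connected to $v$.

\begin{lemma}[Covariance inequality]\label{l.cov}
Let $u,w,v\in Z$ with $u\ne w$, and let $X$ be a real function of the path $P_u$. Then
\[
\big|\Cov\big(X,\one\{\sigma(w)=v\}\big)\big|\ \le\ 2\sqrt{\Var(X)\,\P(\sigma(u)=v)} .
\]
\end{lemma}

An indicator has variance at most $1/4$. Taking $X=\one\{\sigma(u)=b\}$ with $b\in Z$, we get
\begin{equation}\label{e.four}
\P(\sigma(u)=b)\,\P(\sigma(w)=v)\ \le\ \P\big(\sigma(u)=b,\ \sigma(w)=v\big)+\sqrt{\P(\sigma(u)=v)} .
\end{equation}
The only requirement on the four points is that $u\ne w$.

\subsection{Proofs of the key general tools}

Follow $P_u$, revealing each switch when the path first meets it. Averaging $X$ over the switches not yet revealed gives a martingale. It starts at $\E X$ and ends at $X$, since the switches met by $P_u$ determine $P_u$.

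For $i\in P_u$, fix the switches revealed before $i$ at their values. Let $d_i$ be the average of $X$ over the remaining switches with $\omega_i$ set to $1$, minus the same average with $\omega_i$ set to $0$. Put $d_i=0$ for $i\notin P_u$, and let
\[
\xi_i=d_i\,(\omega_i-p_i).
\]
By (A), $d_i$ does not depend on $\omega_i$. The increment of the martingale when $i$ is revealed is $\xi_i$, so
\begin{equation}\label{e.mart}
X-\E X=\sum_i\xi_i,\qquad \sum_i\E\,\xi_i^2=\Var X .
\end{equation}

For a second path $S$, define the \textbf{contact sum}
\[
K(S)=\sum_{i\in S}\xi_i .
\]
Only switches met by both $P_u$ and $S$ contribute to it.

\begin{lemma}\label{l.contact}
Let $S=P_w$ for a fixed $w\in Z$, or $S=P^v$ for a fixed $v\in Z$. Then:
\begin{enumerate}
\item $\Cov(X,\Phi)=\E[K(S)\,\Phi]$ for every real function $\Phi$ of $S$;
\item $\|K(S)\|_2\le2\sqrt{\Var X}$.
\end{enumerate}
\end{lemma}

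\begin{proof}
Let $Y=\sum_{i}\xi_i\one\{i\notin S\}$. By \eqref{e.mart}, $K(S)=X-\E X-Y$.

By (A), neither $d_i$ nor $\one\{i\notin S\}\Phi$ depends on $\omega_i$. Hence $\E[\xi_i\one\{i\notin S\}\Phi]=0$ for each $i$. Summing gives $\E[Y\Phi]=0$, which is the first claim.

For $i\ne j$, let $E_{ij}$ be the event that $P_u$ meets $j$ and has already met $i$ when it first does so. The function $\one_{E_{ij}}\xi_i\,d_j$ is determined by the switches revealed before $j$ and by whether $j$ is reached, so it does not depend on $\omega_j$. By (A), neither does $\one\{i\notin S,\ j\notin S\}$. Therefore
\[
\E\big[\one_{E_{ij}}\,\xi_i\,\xi_j\,\one\{i\notin S,\ j\notin S\}\big]=0 .
\]
The product $\xi_i\xi_j$ vanishes outside the disjoint union of $E_{ij}$ and $E_{ji}$. So the terms of $Y$ are orthogonal, and $\E Y^2\le\sum_i\E\,\xi_i^2=\Var X$. The second claim follows from the triangle inequality.
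\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.cov}]
The indicator $\one\{\sigma(w)=v\}$ is a function of $P^v$, and $P^v=P_w$ when it equals one. Since $d_i=0$ unless $i\in P_u$, the first part of Lemma~\ref{l.contact} gives
\begin{equation}\label{e.before}
\Cov\big(X,\one\{\sigma(w)=v\}\big)
=\sum_i\E\Big[(\omega_i-p_i)\,d_i\,\one\{\sigma(w)=v,\ i\in P_u,\ i\in P_w\}\Big].
\end{equation}

For any function $f$ on $\{0,1\}^m$ we have
\[
\E\big[(\omega_i-p_i)f(\omega)\big]=-\E\big[(\omega_i-p_i)f(\omega^{(i)})\big],
\]
because both sides equal $p_i(1-p_i)\,\E\big[f|_{\omega_i=1}-f|_{\omega_i=0}\big]$. Apply this to the $i$th term of \eqref{e.before}. The flip leaves $d_i$ unchanged. By (B), it turns the event in that term into
\[
\{\sigma(u)=v,\ i\in P_u,\ i\in P_w\}.
\]
Summing over $i$, we obtain the identity
\[
\Cov\big(X,\one\{\sigma(w)=v\}\big)=-\,\E\big[\one\{\sigma(u)=v\}\,K(P_w)\big].
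\]
The lemma now follows from the Cauchy--Schwarz inequality and the second part of Lemma~\ref{l.contact}, applied with $S=P_w$.
\end{proof}

\section{Applications}\label{s.appl}

We return to the interchange process and write $\eta=(\eta_e)_{e\in E}$ for the rings. Almost surely, no two rings are simultaneous and each vertex is involved in finitely many of them. Each particle performs a random walk with bounded jump rate, and the same is true with time reversed. So $\pi$ is almost surely a well-defined bijection.

The reflection $t\mapsto\beta-t$ preserves the law of $\eta$ and replaces $\pi$ by $\pi^{-1}$. In particular,
\begin{equation}\label{e.rev}
\P(x\to y)=\P(y\to x).
\end{equation}

For a finite set $F\subseteq E$, let $\F_F$ be the $\sigma$-field generated by the rings on $F$. Let $\rho$ be a finite configuration of rings on $F$ at distinct times. We write $\P^\rho$ for the law of the process with the rings on $F$ prescribed to be $\rho$. These laws are the conditional laws given $\F_F$. The permutation is well defined under every $\P^\rho$: each trajectory consists of finitely many pieces of trajectories of the process without $F$, started from a finite list of deterministic space-time points.

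\subsection{The gluing inequality}

Theorem~\ref{t.glue} is the case $F=\varnothing$ of the following statement.

\begin{proposition}\label{p.glue}
For every finite $F$, every $\rho$ as above and any distinct vertices $u,b,v$,
\[
\P^\rho(u\to b)\,\P^\rho(b\to v)\ \le\ 4\sqrt{\P^\rho(u\to v)} .
\]
\end{proposition}

\begin{proof}
We first check that \eqref{e.four} holds under $\P^\rho$, for every $Z$, when $V$ is finite. Cut $[0,\beta]$ into $M$ equal intervals and treat them in chronological order. For each interval, list one switch for every edge outside $F$, with value $1$ if that edge rings in the interval. Add one switch with $p_i=1$ for every ring of $\rho$ in the interval. The switches are independent, and their product equals $\pi$ whenever no interval contains two rings. This has probability tending to $1$ as $M\to\infty$, so \eqref{e.four} passes to the limit.

Now let $V$ be arbitrary and put $T=\{u,b,v\}$. For $s,t\in T$, write $s\Rightarrow t$ if the sequence $\pi(s),\pi^2(s),\dots$ visits $T$ and its first visit is at $t$. We claim that
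\begin{equation}\label{e.first}
\P^\rho(u\Rightarrow b)\,\P^\rho(b\Rightarrow v)\ \le\ \P^\rho(u\Rightarrow b,\ b\Rightarrow v)+\sqrt{\P^\rho(u\Rightarrow v)} .
\end{equation}

Fix a finite set $\Lambda\supseteq T$. Take finite sets $V_n\uparrow V$ containing $\Lambda$ and the endpoints of the edges of $F$. Let $\pi_n$ be the permutation of $V_n$ generated by the rings on edges inside $V_n$. Each particle visits finitely many vertices, and each of these has finitely many rings. Hence, almost surely, $\pi_n=\pi$ on $\Lambda$ for all large $n$.

Apply \eqref{e.four} to $\pi_n$ with $Z=T\cup(V_n\setminus\Lambda)$ and $w=b$. For $s,t\in T$, the event $\{\sigma(s)=t\}$ says that the $\pi_n$-orbit of $s$ reaches $t$ with all intermediate points in $\Lambda\setminus T$. As $n\to\infty$, its indicator converges to that of the same event for $\pi$. As $\Lambda\uparrow V$, these limiting events increase to $\{s\Rightarrow t\}$. This proves \eqref{e.first}.

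Let $\e=\P^\rho(u\to v)$. Both events on the right of \eqref{e.first} imply $u\to v$, so the right side is at most $\e+\sqrt\e$. Moreover,
\[
\{u\to b\}\subseteq\{u\Rightarrow b\}\cup\{u\to v\},\qquad
\{b\to v\}\subseteq\{b\Rightarrow v\}\cup\{u\to v\}.
\]
Indeed, an orbit that passes $v$ on its way from $u$ to $b$, or passes $u$ on its way from $b$ to $v$, gives $u\to v$. Therefore
\[
\P^\rho(u\to b)\,\P^\rho(b\to v)\le\P^\rho(u\Rightarrow b)\,\P^\rho(b\Rightarrow v)+2\e\le3\e+\sqrt\e\le4\sqrt\e.\qedhere
\]
\end{proof}

\subsection{Decay of connection probabilities}

We first record that a finite set of edges does not affect the far future of an infinite cycle. For finite $F\subseteq E$, let $\eta^F$ be $\eta$ with all rings on $F$ erased. Its law is that of $\eta$ conditioned on the event that $F$ has no rings, which has positive probability. Let $H_u$ be the event that $C(u)$ is infinite and none of the particles starting at $u,\pi(u),\pi^2(u),\dots$ ever visits an endpoint of an edge of $F$.

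\begin{lemma}\label{l.erase}
Almost surely, $H_u$ holds for $\eta$ if and only if it holds for $\eta^F$, and in that case $u$ has the same forward orbit in both. Every infinite cycle of $\eta$ or of $\eta^F$ contains a vertex $u$ for which $H_u$ holds.
\end{lemma}

\begin{proof}
Trajectories that avoid the endpoints of $F$ are not affected by the rings on $F$. This proves the first statement. A given vertex is visited by only finitely many particles: its initial one, and at most one more for each ring at that vertex. The iterates along an infinite cycle are distinct, so $H_u$ holds for every $u$ sufficiently far forward along the cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.decay}]
For $y\ne x$, we have $y\in C(x)$ if and only if $x\to y$ or $y\to x$. By \eqref{e.rev}, it suffices to prove that $\P(x\to y)\to0$. Suppose instead that there are $\delta>0$ and distinct vertices $y_1,y_2,\dots$ with $\P(x\to y_n)\ge\delta$ for all $n$.

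By weak compactness and a diagonal argument, we may pass to a subsequence along which, for every $u\in V$,
\[
\one\{u\to y_n\}\rightharpoonup\varphi_u,\qquad \one\{y_n\to u\}\rightharpoonup\psi_u
\]
weakly in $L^2(\P)$. The limits take values in $[0,1]$, and \eqref{e.rev} gives
\begin{equation}\label{e.mean}
\E\psi_x=\E\varphi_x\ge\delta .
\end{equation}

Multiplication by a fixed indicator preserves weak convergence. Since the $y_n$ are distinct, it follows that, almost surely,
\begin{equation}\label{e.cyc}
\varphi_u=0\ \text{ if $C(u)$ is finite},\qquad \varphi_u=\varphi_{u'}\ \text{ if }\pi(u)=u'.
\end{equation}
For the second statement, note that on $\{\pi(u)=u'\}$ the events $\{u\to y_n\}$ and $\{u'\to y_n\}$ coincide as soon as $y_n\ne u'$. In the same way, $\psi_u=0$ almost surely when $C(u)$ is finite.

\medskip
\emph{Step 1. Almost surely, $\varphi_u>0$ for some $u$.}
Call this event $A$, and fix a finite $F\subseteq E$. The law of $\eta^F$ has a bounded density with respect to that of $\eta$. So $\varphi_u(\eta^F)$ is well defined, and \eqref{e.cyc} holds for $\eta^F$ as well. Also,
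\[
\one\{u\to y_n\}(\eta^F)\rightharpoonup\varphi_u(\eta^F)\quad\text{in }L^2(\P),
\]
as one sees by replacing a test function with its conditional expectation given $\eta^F$.

On $H_u$ the forward orbits of $u$ in $\eta$ and $\eta^F$ agree. Hence $\varphi_u(\eta)=\varphi_u(\eta^F)$ almost surely on $H_u$. By \eqref{e.cyc} and Lemma~\ref{l.erase}, in either configuration $A$ occurs if and only if some $u$ satisfies both $H_u$ and $\varphi_u>0$. Thus $\one_A(\eta)=\one_A(\eta^F)$ almost surely.

It follows that $A$ is independent of $\F_F$ for every finite $F$, so it has probability $0$ or $1$. By \eqref{e.mean}, $\P(A)=1$.

\medskip
\emph{Step 2. For every finite $F$ and every $u$, almost surely,}
\[
\P(u\to y_n\mid\F_F)\longrightarrow\E[\varphi_u\mid\F_F],\qquad
\P(y_n\to u\mid\F_F)\longrightarrow\E[\psi_u\mid\F_F].
\]
Weak convergence is immediate, and we upgrade it by equicontinuity. A configuration $\rho$ on $F$ consists of a word $(e_1,\dots,e_k)$ in $F$ and times $t_1<\dots<t_k$. For each of the countably many words, the times are distributed as a multiple of Lebesgue measure on a simplex.

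Let $\rho$ and $\rho'$ have the same word, with times $t_j$ and $t_j'$, and use the same rings outside $F$ for both. Let $\lambda<\infty$ be the total rate of the edges outside $F$ that share an endpoint with an edge of $F$. If none of these edges rings between $t_j$ and $t_j'$ for any $j$, then the rings at every vertex occur in the same order in the two configurations. This order determines $\pi$. Consequently,
\[
\big|\P^\rho(B)-\P^{\rho'}(B)\big|\le\lambda\sum_j|t_j-t_j'|
\]
for every event $B$ determined by $\pi$.

The functions $\rho\mapsto\P^\rho(u\to y_n)$ and $\rho\mapsto\P^\rho(y_n\to u)$ are therefore bounded and uniformly Lipschitz on each simplex. By the Arzel\`a--Ascoli theorem, a weakly convergent sequence of such functions converges uniformly on the simplex. This proves Step 2.

\medskip
\emph{Step 3. For every $u\ne x$, we have $\varphi_u\psi_x=0$ almost surely on $\{u\not\to x\}$.}
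For large $n$ the vertices $u,y_n,x$ are distinct. Proposition~\ref{p.glue} then gives
\[
\P(u\to y_n\mid\F_F)\,\P(y_n\to x\mid\F_F)\le4\sqrt{\P(u\to x\mid\F_F)} .
\]
Letting $n\to\infty$ and using Step 2, we get
\[
\E[\varphi_u\mid\F_F]\;\E[\psi_x\mid\F_F]\le4\sqrt{\P(u\to x\mid\F_F)} .
\]
Now let $F$ increase to $E$ along a sequence. Martingale convergence gives $\varphi_u\psi_x\le4\cdot\one\{u\to x\}$ almost surely, as claimed.

\medskip
By \eqref{e.mean} and Step 1, with positive probability $\psi_x>0$ and $\varphi_u>0$ for some $u$. On this event $C(u)$ is infinite. Its forward orbit therefore visits $x$ at most once. Moving $u$ forward along its cycle if necessary, we can arrange that $u\ne x$ and $u\not\to x$. By \eqref{e.cyc}, this does not change $\varphi_u$. Since $V$ is countable, we have contradicted Step 3.
\end{proof}

\subsection{The number of infinite cycles}

We prove a more general form of Theorem~\ref{t.number}.

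\begin{proposition}\label{p.number}
On every infinite $G$, the number $N$ is almost surely constant. If it is finite, then $\P(|C(y)|=\infty)\to0$ as $y\to\infty$.
\end{proposition}

\begin{proof}
Fix a finite $F$. By Lemma~\ref{l.erase}, both $N(\eta)$ and $N(\eta^F)$ count the vertices $u$ for which $H_u$ holds, where two vertices are identified if their forward orbits meet. So $N(\eta)=N(\eta^F)$ almost surely. Hence $N$ is independent of every $\F_F$, and is almost surely constant.

Suppose that $N<\infty$ and let $\e>0$. There is a finite set $\Lambda$ that meets every infinite cycle with probability at least $1-\e$. Then
\[
\P(|C(y)|=\infty)\le\e+\sum_{x\in\Lambda}\P(y\in C(x)).
\]
The sum tends to zero by Theorem~\ref{t.decay}, and $\e$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.number}]
By transitivity, $\P(|C(y)|=\infty)$ does not depend on $y$. If the constant $N$ is finite, Proposition~\ref{p.number} forces this probability to be zero. Then $N=0$.
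\end{proof}

\subsection{Finite graphs}

\begin{proof}[Proof of Theorem~\ref{t.finite}]
Let $Z=\{x,y,z\}$ consist of the three vertices, and let $s$ be the probability that they lie on a common cycle. This is the probability that the first return map $\sigma$ is a $3$-cycle. Time reversal replaces $\sigma$ by $\sigma^{-1}$, so each of the two $3$-cycles has probability $s/2$. In particular,
\[
\P(\sigma(x)=y)\ge s/2,\qquad \P(\sigma(y)=x)\ge s/2 .
\]

Put $t=\P(\sigma(x)=y,\ \sigma(y)=x)$ and $r=\P(\sigma(x)=x)$. These two events are disjoint and neither allows a $3$-cycle, so $t+r\le1-s$. We saw in the proof of Proposition~\ref{p.glue} that \eqref{e.four} holds for the interchange process on a finite graph. Taking $u=v=x$ and $w=b=y$ in it gives
\[
s^2/4\le t+\sqrt r .
\]

Suppose that $s>19/20$. Then $t+r<1/20$, so $\sqrt{r+t}+\sqrt r<1$, and hence $t+\sqrt r\le\sqrt{r+t}$. This yields
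\[
0.225<s^2/4\le\sqrt{1-s}<0.224,
\]
a contradiction.
\end{proof}

\end{document}
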